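\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Nek}{\mathrm{Nek}}
\newcommand{\MTT}{\mathrm{MTT}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{myalgorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

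\begin{document}
\title{Quadratic Chabauty, tiny integrals, and modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a curve covered by $X_0(N)$ whose Jacobian is attached to a newform of level $N$ and analytic rank $1$. Hashimoto expressed the quadratic Chabauty function of $X$ in terms of special values of two $p$-adic $L$-functions, and showed that these values are computable. We give a shorter proof of this theorem. We write the anticyclotomic value in terms of $p$ integrals inside the residue disk of a Heegner point. This one identity both computes the value and proves the formula of Bertolini, Darmon, and Prasanna that the theorem needs. We write the cyclotomic derivative in terms of modular symbols alone.
\end{abstract}

\maketitle

\section{Introduction}

The quadratic Chabauty method \cite{BD18,BDMTV19} bounds the rational points of a curve $X/\Q$ of genus $g>1$ by means of a locally analytic function $\rho\colon X(\Q_p)\to\Q_p$ that takes its values on $X(\Q)$ in a finite set determined by local data. This function is a global $p$-adic height minus its component at $p$. To write it down, one must express the height pairing on the Jacobian $J_X$ in terms of abelian logarithms. This is usually done by evaluating the pairing at known rational points \cite[Section~3.3]{BDMTV23}.

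Hashimoto \cite{Has} showed that no such points are needed when $X$ is covered by $X_0(N)$ and $J_X$ is attached to a newform $f$ of level $N$ and analytic rank $1$. The main theorem of that paper writes the height as
\[
h(x)=\sum_\sigma \alpha_\sigma \log_{f^\sigma}(x)^2,
\]
where $f^\sigma$ runs over the conjugates of $f$. Up to an explicit factor, $\alpha_\sigma$ is the derivative $\calL'_{p,\ell}(f^\sigma,1)$ of Perrin-Riou's $p$-adic $L$-function \cite{PR} divided by the value $L_p(f^\sigma,1)$ of the anticyclotomic $p$-adic $L$-function of Bertolini, Darmon, and Prasanna \cite{BDP}. The theorem also asserts that the $\alpha_\sigma$ are computable, and deduces a formula for $\rho$. We reprove all of this, under the same hypotheses, as Theorem~\ref{thm:main}.

Most of the work in \cite{Has} goes into computability. There $L_p(f,1)$ is extrapolated from the range of interpolation. This uses Shimura--Maass derivatives, a recursion of Rodriguez Villegas and Zagier, a presentation of the graded ring of modular forms, bounds for denominators at CM points, congruences of Rubin, and the extraction of a $(p-1)/2$-th root. We replace these by the identity
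\begin{equation}\label{eq:intro}
L_p(f,1)=\Bigl(\frac1p\sum_{Q\in T_pP}\int_P^Q f\,\frac{dq}{q}\Bigr)^2,
\end{equation}
where $P$ is the Heegner point. Each integral is \emph{tiny}: its endpoints lie in one residue disk, so it is evaluated by integrating a power series. The proof takes a few lines. Since $f$ is an eigenform for $T_p$, the identity also gives the special value formula of \cite{BDP} in our setting, which \cite{Has} quotes as a separate input.

The derivative $\calL'_{p,\ell}(f,1)$ involves a quotient of complex $L$-values and periods. In \cite{Has} this is evaluated numerically, using an auxiliary twist and a Petersson norm, and is then recognized as an algebraic number. We cancel the periods instead, which leaves a quotient of two finite sums of modular symbols. Thus no complex approximation enters the computation of $\alpha_\sigma$, and each truncation has an explicit error bound.

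Like \cite{Has}, we quote the theorems of Gross--Zagier and Perrin-Riou, the constructions of the $p$-adic $L$-functions, and the general properties of global and local heights. These are stated where they are needed. We use no result proved in \cite{Has}.

Several of the ideas come from earlier work. Reading off $\alpha_\sigma$ at the Heegner point is Hashimoto's idea, and the equivariance of the height under endomorphisms was used before in \cite{BD21,BDMTV19}. Chen, Kedlaya, and Lau \cite{CKL} reduce abelian integrals on modular curves to tiny integrals by means of $T_p$, with $j$ as a local coordinate. Section~\ref{sec:evaluating} follows their method, except that we find the Taylor coefficients by exact algebra where they use complex approximation. The differential identity \eqref{eq:dG} also underlies the argument of \cite{BDP}, which compares a $p$-adic modular form with a global Coleman primitive; we integrate it on a single disk and take a trace. The area computation in Proposition~\ref{prop:periods} is Riemann's bilinear relation in the form given by Haberland and Merel \cite{Hab,Mer}. For other recent modular approaches to quadratic Chabauty see \cite{HLLMP,LR}, and for a new proof of the $p$-adic Gross--Zagier formula see \cite{BN}.

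Section~\ref{sec:background} fixes the hypotheses and notation. Section~\ref{sec:log} proves \eqref{eq:intro} and evaluates its right hand side. Section~\ref{sec:height} treats Perrin-Riou's derivative, and Section~\ref{sec:qc} contains the main theorem.

\section{Background and notation}\label{sec:background}

Fix embeddings of $\overline{\Q}$ into $\C$ and $\C_p$. For a newform $f=\sum a_n(f)q^n$ of weight $2$ on $\Gamma_0(N)$, write $E_f$ for its coefficient field and $A_f$ for the associated $\Q$-simple abelian variety. We work throughout under the hypotheses of the main theorem of \cite{Has}.

\begin{assumption}\label{hyp}
\hfill
\begin{enumerate}
\item $\phi\colon X_0(N)\to X$ is a nonconstant morphism over $\Q$ to a smooth projective curve of genus $g>1$, and $J_X$ is $\Q$-isogenous to $A_f$ for a newform $f$ of level $N$ and analytic rank $1$.
\item $K$ is an imaginary quadratic field of class number $1$ and odd discriminant $D<-3$, with character $\varepsilon$. All primes dividing $N$ split in $K$, and $L(f^\varepsilon,1)\ne0$.
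\item $p\nmid 2N$ is a prime of good reduction for $X$ that splits completely in $K$ and in $E_f$, and all conjugates of $a_p(f)$ are $p$-adic units.
\item\label{hyp:log} A basepoint $b\in X(\Q)$ is given, and $\log\colon J_X(\Q)\otimes\Q_p\to H^0(X_{\Q_p},\Omega^1)^\vee$ is an isomorphism.
\end{enumerate}
\end{assumption}

The letters $\sigma,\tau$ range over the $g$ embeddings $E_f\to\overline{\Q}$. The coefficients of each $f^\sigma$ can be viewed in $\R$ and in $\Z_p$. Let $u(f^\sigma)\in\Z_p^\times$ be the unit root of $x^2-a_p(f^\sigma)x+p$.

\subsection{Modular curves and logarithms}

The Hecke operators $T_n$ with $(n,N)=1$ generate a product of number fields inside $\End_\Q(J_0(N))\otimes\Q$. Let $e$ be the idempotent of the factor $E_f$ belonging to $f$. Since $E_f\otimes\Q_p=\prod_\sigma\Q_p$, we have $e=\sum_\sigma e_\sigma$ over $\Q_p$, with orthogonal idempotents $e_\sigma$.

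The relation $\phi_*\phi^*=\deg\phi$ shows that $\phi^*\phi_*/\deg\phi$ is an idempotent with image isogenous to $A_f$. There is only one such idempotent, because $A_f$ occurs exactly once in the isogeny decomposition of $J_0(N)$. Hence
\begin{equation}\label{eq:projector}
\phi^*\phi_*=(\deg\phi)\,e.
\end{equation}
In particular, pullback identifies $H^0(X_{\Q_p},\Omega^1)$ with the span of the differentials $f^\sigma dq/q$. We write $\log_{f^\sigma}$ for the logarithm attached to $f^\sigma dq/q$, on either Jacobian. It satisfies
\begin{equation}\label{eq:logs}
\log_{f^\sigma}\circ\,\phi_*=\log_{f^\sigma},\qquad
\log_{f^\sigma}\circ\, T_n=a_n(f^\sigma)\log_{f^\sigma}.
\end{equation}
On the difference of two points of one residue disk, it is given by termwise integration \cite{Col85}.

\subsection{Heegner points}

Choose an ideal $\nn\subset\calO_K$ with $\calO_K/\nn\simeq\Z/N\Z$, and let $A$ be an elliptic curve with complex multiplication by $\calO_K$. Put
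\[
P=(A,A[\nn])\in X_0(N)(K),\qquad y_K=[P-\infty],\qquad y_{K,f^\sigma}=e_\sigma y_K.
\]
The Atkin--Lehner involutions act transitively on the points $P$ given by the different choices of $\nn$, and complex conjugation sends $P$ to $w_NP$ \cite[Section~5]{Gro}.

\begin{lemma}\label{lem:heegner}
Each $y_{K,f^\sigma}$ is a nonzero element of $J_0(N)(\Q)\otimes\Q_p$.
\end{lemma}

\begin{proof}
Since $f$ has odd analytic rank, $ew_N=e$. Cuspidal divisor classes of degree zero are torsion, so $ey_K\in J_0(N)(K)\otimes\Q$ is fixed by complex conjugation. By Gross--Zagier \cite[Theorem~I.6.3]{GZ}, the N\'eron--Tate height of the $f$-component of $y_K$ is a nonzero multiple of $L'(f,1)L(f^\varepsilon,1)$, so $ey_K\neq0$. Thus $E_f\cdot ey_K$ is a line over $E_f$. After tensoring with $\Q_p$ it is free over $\prod_\sigma\Q_p$ with generator $ey_K$, so no $e_\sigma y_K$ vanishes.
\end{proof}

\subsection{Heights}\label{sec:heights}

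For $k=\Q$ or $K$, let $\langle\,,\rangle_k$ be the canonical $p$-adic height pairing over $k$ attached to the cyclotomic id\`ele class character $\ell$. For all heights, local and global, we take the sign of $\ell$ as in \cite{PR}. We use the pairing on $J_X$ and on the factor of $J_0(N)$ cut out by $e$; both are ordinary at $p$. Put $h(x)=\langle x,x\rangle_\Q$.

The pairing is symmetric and bilinear, dual homomorphisms are adjoint for it, and on $\Q$-rational points $\langle\,,\rangle_K=2\langle\,,\rangle_\Q$ \cite[(3.4.3), (1.10.5)]{MT}. In particular $\phi^*$ is adjoint to $\phi_*$. The operators $T_n$ with $(n,N)=1$ are self-adjoint, and hence so are the $e_\sigma$.

\section{The anticyclotomic special value}\label{sec:log}

In this section and the next, $f=\sum a_nq^n$ stands for any one of the conjugates $f^\sigma$, and $\omega=f\,dq/q$.

Let $W$ be the ordinary locus of $X_0(N)$ over $\Q_p$, including the residue disks of the cusps. We use the following basic facts \cite[Chapters~2 and~3]{Katz}.
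\begin{itemize}
\item A rigid analytic function or differential on $W$ is determined by its $q$-expansion at $\infty$.
\item Division by the canonical subgroup is a morphism $\Fr\colon W\to W$ that lifts Frobenius and satisfies $\Fr^*q=q^p$.
\item If $G=\sum b_nq^n$ is a rigid analytic function on $W$, then so is its trace
\[
(E,C)\longmapsto\sum_H G\bigl(E/H,(C+H)/H\bigr),
\]
where $H$ runs over the $p$ noncanonical subgroups of order $p$. The trace has $q$-expansion $p\sum b_{pn}q^n$.
\end{itemize}

The anticyclotomic $p$-adic $L$-function is constructed by evaluating the $p$-adic modular forms $\sum_{p\nmid n}n^{r-1}a_nq^n$, of weight $2r$, at $P$ with its canonical differential, and squaring \cite[Theorem~5.9 and Proposition~5.10]{BDP}. Its value $L_p(f,1)$ at the norm character is the case $r=0$. A $p$-adic modular form of weight $0$ is a rigid analytic function on $W$, so by construction
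\begin{equation}\label{eq:defL}
L_p(f,1)=G(P)^2,\qquad\text{where}\quad G=\sum_{p\nmid n}\frac{a_n}{n}q^n\in\calO(W).
\end{equation}
Here $P\in W$ because $p$ splits in $K$. We take nothing else from \cite{BDP}.

\subsection{A sum of tiny integrals}

Define
\[
\Xi(f)=\log_f\bigl(T_pP-(p+1)P\bigr).
\]
Since $T_p\infty=(p+1)\infty$, equation \eqref{eq:logs} gives
\begin{equation}\label{eq:Xilog}
\Xi(f)=-(1-a_p+p)\log_f(y_K).
\end{equation}

\begin{proposition}\label{prop:tiny}
We have $p\,G(P)=-\Xi(f)$. Consequently
\[
L_p(f,1)=\Bigl(\frac{\Xi(f)}{p}\Bigr)^2=\Bigl(\frac{1-a_p+p}{p}\Bigr)^2\log_f(y_K)^2 .
\]
\end{proposition}

\begin{proof}
The canonical subgroup of $A$ is $A[\pp]$ for a prime $\pp$ above $p$. A generator of $\pp$ induces an isomorphism $A/A[\pp]\simeq A$ respecting the level structure, so $\Fr(P)=P$. Therefore
\[
T_pP=P+Q_1+\dots+Q_p,
\]
where the $Q_i$ are the quotients by the noncanonical subgroups $H_i$. The canonical subgroup of $A/H_i$ is $A[p]/H_i$, so $\Fr(Q_i)=P$. Frobenius is injective on the points of the special fiber. Hence the residue disk of $P$ contains every $Q_i$, and $\Fr$ maps this disk to itself. If $F$ is the primitive of $\omega$ on the disk with $F(P)=0$, then
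\begin{equation}\label{eq:Xitiny}
\Xi(f)=\sum_{i=1}^pF(Q_i).
\end{equation}

The Hecke relations give $\sum_{p\nmid n}a_nq^n=f(q)-a_pf(q^p)+pf(q^{p^2})$, that is,
\begin{equation}\label{eq:dG}
dG=\omega-\frac{a_p}{p}\Fr^*\omega+\frac1p(\Fr^2)^*\omega .
\end{equation}
Integrate from $P$ to $Q_i$ inside the disk. The last two terms contribute nothing, because $\Fr$ takes the same value at both endpoints. So $G(Q_i)=G(P)+F(Q_i)$. The trace of $G$ is zero, as no exponent in its $q$-expansion is divisible by $p$. Summing over $i$ therefore gives $0=p\,G(P)+\Xi(f)$. The second assertion follows from \eqref{eq:defL} and \eqref{eq:Xilog}.
\end{proof}

\subsection{Evaluating the sum}\label{sec:evaluating}

Put $j_0=j(A)\in\Z$ and $t=j-j_0$. The reduction of $A$ is ordinary with endomorphism ring $\calO_K$, so its only automorphisms are $\pm1$. Hence $j$ is \'etale at the reduction of $P$ on the smooth model of $X_0(N)$ over $\Z_p$ \cite[Section~8.4]{KM}, and $t$ is a coordinate on the residue disk. The differential $\omega$ is regular on this model by the $q$-expansion principle, so
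\[
\omega=\sum_{n\ge1}c_nt^{n-1}dt,\qquad c_n\in\Z_p .
\]

Let $\Phi_M\in\Z[x,y]$ denote the classical modular polynomial of level $M$. The numbers $t(Q_i)$ are the roots of the monic polynomial $\Phi_p(j_0,j_0+t)/t\in\Z[t]$. Their power sums $s_n=\sum_it(Q_i)^n$ are integers, given by Newton's identities. All the roots have positive valuation, so the polynomial is congruent to $t^p$ modulo $p$, and therefore $\ord_pt(Q_i)\ge1/p$. Now \eqref{eq:Xitiny} reads
\begin{equation}\label{eq:series}
\Xi(f)=\sum_{n\ge1}\frac{c_ns_n}{n},\qquad
\ord_p\Bigl(\frac{c_ns_n}{n}\Bigr)\ge\frac np-\ord_p(n).
\end{equation}
It remains to find the $c_n$. Write $j_N(q)=j(q^N)$ and $m=[\SL_2(\Z):\Gamma_0(N)]$.

\begin{myalgorithm}[The value $\Xi(f)^2$ to a prescribed precision]\label{alg}
\hfill
\begin{enumerate}
\item By comparing $q$-expansions, solve for the polynomial $R\in E_f[x,y]$ of degree at most $m-2$ in each variable such that
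\[
\omega=\frac{R(j,j_N)}{\partial_y\Phi_N(j,j_N)}\,dj .
\]
\item By the Newton--Puiseux method, expand any root $Y(t)$ of $\Phi_N(j_0+t,Y)=0$ with $Y(0)=j_0$.
\item Substitute $(j,j_N)=(j_0+t,Y(t))$ in Step~(1) to obtain the $c_n$. Sum \eqref{eq:series} to the required precision and square the result.
\end{enumerate}
\end{myalgorithm}

\begin{proof}[Proof of correctness]
The curve $X_0(N)$ is the normalization of the curve $\Phi_N=0$, which has bidegree $(m,m)$ in $\P^1\times\P^1$. By adjunction, every regular differential has the form in Step~(1). The polynomial $R$ is unique, because $j_N$ has degree $m$ over $E_f(j)$. So the $q$-coefficients give linear equations in finitely many unknowns with exactly one solution, and we add equations until the system has full rank.

A root in Step~(2) is the expansion of $j_N$ at a point $(A,C)$ with $A/C\simeq A$. Then $C$ is the kernel of an element of $\calO_K$, so this point is the Heegner point for some choice of $\nn$. In particular $Y(t)\in K[[t]]$, and Step~(3) computes $\Xi(f)^2$ for that choice. The choice does not matter, since Atkin--Lehner involutions commute with $T_p$ and multiply $\omega$ by $\pm1$.
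\end{proof}

\section{The derivative of Perrin-Riou's \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-function}\label{sec:height}

For $z$ in the upper half plane or in $\P^1(\Q)$, put $\lambda(z)=\int_{i\infty}^z\omega$. There are nonzero real periods $\Omega_f^\pm$ such that
\[
\lambda(r)=\Omega_f^+[r]^++i\,\Omega_f^-[r]^-\qquad(r\in\P^1(\Q)),
\]
where the modular symbols $[r]^\pm$ are algebraic integers in $E_f$. Each of the two symbols spans a one-dimensional Hecke eigenspace, and is computed exactly by linear algebra \cite[Chapter~3]{Stein}. We choose any integral generators of these eigenspaces. This choice fixes $\Omega_f^\pm$, which we never need to evaluate.

Write $u=u(f)$. The cyclotomic $p$-adic $L$-function of $f$ over $\Q$ is
\[
L_{p,\MTT}(f,s)=\int_{\Z_p^\times}\exp\bigl((s-1)\log_px\bigr)\,d\mu,\qquad
\mu(a+p^n\Z_p)=\frac1{u^{n}}\Bigl[\frac a{p^n}\Bigr]^+-\frac1{u^{n+1}}\Bigl[\frac a{p^{n-1}}\Bigr]^+,
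\]
and its value at $s=1$ is $(1-1/u)^2L(f,1)/\Omega_f^+$; see \cite[Sections~I.10--I.14]{MTT} or \cite[Section~2]{BMS}. Let $I(f)$ be its derivative at $s=1$. The measure $\mu$ takes values in $\Z_p$, and $\log_p$ is constant modulo $p^n$ on $a+p^n\Z_p$. Hence for all $n\geq1$,
\begin{equation}\label{eq:riemann}
I(f)\equiv\sum_{0<a<p^n,\ p\nmid a}\log_p(a)\,\mu(a+p^n\Z_p)\pmod{p^n}.
\end{equation}

Let $\calL_p(f,s)$ be Perrin-Riou's $p$-adic $L$-function of $f$ over $K$, restricted to the cyclotomic line, with $s=1$ corresponding to the trivial character. Its derivative there is $\calL'_{p,\ell}(f,1)$. Put
\[
\Omega_f=8\pi^2\int_{X_0(N)(\C)}|f|^2\,dx\,dy=2\int_{X_0(N)(\C)}\operatorname{Re}\omega\wedge\operatorname{Im}\omega .
\]

\begin{theorem}[{Perrin-Riou \cite[(1.1) and Theorem~1.3]{PR}}]\label{thm:PR}
Up to an analytic factor equal to $1$ at $s=1$,
\begin{equation}\label{eq:factor}
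\calL_p(f,s)=\frac{\Omega_f^+\Omega_{f^\varepsilon}^+\sqrt{|D|}}{\Omega_f}\,L_{p,\MTT}(f,s)\,L_{p,\MTT}(f^\varepsilon,s).
\end{equation}
Moreover,
\begin{equation}\label{eq:PR}
\calL'_{p,\ell}(f,1)=(1-1/u)^4\,\langle y_{K,f},y_{K,f}\rangle_K .
\end{equation}
\end{theorem}

To remove the periods from \eqref{eq:factor}, we define two elements of $E_f$ by the finite sums
\[
B(f)=\sum_{c\bmod|D|}\varepsilon(c)\Bigl[\frac c{|D|}\Bigr]^-,\qquad
V(f)=\frac13\sum_{\gamma\in\Gamma_0(N)\backslash\SL_2(\Z)}
\det\begin{pmatrix}1&1&1\\ {[\gamma\infty]^+}&[\gamma0]^+&[\gamma1]^+\\ {[\gamma\infty]^-}&[\gamma0]^-&[\gamma1]^-\end{pmatrix}.
\]
An element of $\Gamma_0(N)$ changes $\lambda$ by an additive constant, so each determinant depends only on the coset of $\gamma$.

\begin{proposition}\label{prop:periods}
We have $V(f)\neq0$ and
\[
\calL'_{p,\ell}(f,1)=(1-1/u)^2\,\frac{B(f)\,I(f)}{V(f)} .
\]
\end{proposition}

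\begin{proof}
We have $L(f,1)=0$ because the root number is $-1$, and $u(f^\varepsilon)=u$ because $p$ splits in $K$. Differentiating \eqref{eq:factor} gives
\[
\calL'_{p,\ell}(f,1)=(1-1/u)^2\,\frac{\Omega_f^+\sqrt{|D|}\,L(f^\varepsilon,1)}{\Omega_f}\,I(f).
\]
As $\Omega_f>0$, it suffices to show that
\[
\sqrt{|D|}\,L(f^\varepsilon,1)=\Omega_f^-B(f)\qquad\text{and}\qquad\Omega_f=\Omega_f^+\Omega_f^-V(f).
\]

The Gauss sum of $\varepsilon$ is $i\sqrt{|D|}$, so $\sum_c\varepsilon(c)f(z+c/|D|)=i\sqrt{|D|}\,f^\varepsilon(z)$. Integrating against $2\pi i\,dz$ from $i\infty$ to $0$ and taking imaginary parts gives the first equality.

For the second, let $\calT$ be the ideal triangle with vertices $\infty,0,1$. It consists of three fundamental domains for $\SL_2(\Z)$, so the triangles $\gamma\calT$ cover $X_0(N)(\C)$ three times. By Stokes' theorem, $\int_{\gamma\calT}\operatorname{Re}\omega\wedge\operatorname{Im}\omega$ is the signed area enclosed by the image of $\partial(\gamma\calT)$ under $\lambda$. This equals the signed area of the straight triangle with vertices $\lambda(\gamma\infty),\lambda(\gamma0),\lambda(\gamma1)$, plus, for each edge, the signed area between its image and the corresponding chord. An edge term is unchanged by $\Gamma_0(N)$ and changes sign when the edge is reversed. Each edge of $\calT$ is reversed by an element of $\SL_2(\Z)$, so the edge terms cancel in the sum over $\gamma$. The straight triangle has signed area $\frac12\Omega_f^+\Omega_f^-$ times the determinant above. Summing over $\gamma$ gives $\frac32\Omega_f=\frac32\Omega_f^+\Omega_f^-V(f)$.
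\end{proof}

\section{Quadratic Chabauty}\label{sec:qc}

Let $Z$ be a nontrivial class in $\ker(\NS(J_X)\to\NS(X))$, viewed as a correspondence on $X$. Consider the divisor class of degree zero
\[
D_Z(b,z)=Z|_\Delta-Z|_{X\times b}-Z|_{z\times X}.
\]
The map $z\mapsto D_Z(b,z)$ is a morphism $X\to J_X$ over $\Q$.

Balakrishnan and Dogra attach to $(Z,b,z)$ a mixed extension of Galois representations $A_Z(b,z)$ \cite[Section~5]{BD18}. For a prime $v$ and $z\in X(\Q_v)$, let $h_v^{\Nek}(z)$ be its local Nekov\'a\v{r} height. At $p$ we use the unit root splitting of the Hodge filtration, for which Nekov\'a\v{r}'s global pairing agrees with that of Section~\ref{sec:heights} \cite{Bes,Col91}. We need three general properties of these functions, none of which involves modularity.

\begin{theorem}\label{thm:local}
\hfill
\begin{enumerate}
\item For $z\in X(\Q)$ with $z\neq b$, we have $\sum_vh_v^{\Nek}(z)=\langle z-b,D_Z(b,z)\rangle_\Q$ \cite[Theorem~6.3]{BD18}.
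\item For $v\ne p$, the function $h_v^{\Nek}$ has finite image on $X(\Q_v)$, and it vanishes if $X$ has good reduction at $v$ \cite[Corollary~0.2]{KT}, \cite{BD18}.
\item The function $h_p^{\Nek}$ is locally analytic on $X(\Q_p)$ \cite[Lemma~3.7]{BDMTV19}.
\end{enumerate}
\end{theorem}

We can now prove the main theorem of \cite{Has}, with an explicit formula for its constants.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{hyp}, put
\[
\alpha_\sigma=\frac{\frac12(\deg\phi)\,\bigl(1-\frac1{u(f^\sigma)}\bigr)^{-4}\,\calL'_{p,\ell}(f^\sigma,1)}{\bigl(\frac{1-a_p(f^\sigma)+p}{p}\bigr)^{-2}\,L_p(f^\sigma,1)} .
\]
\begin{enumerate}
\item The denominator is nonzero, and $\alpha_\sigma$ can be computed to any prescribed $p$-adic precision from $f$, $K$, $p$, and $\deg\phi$. Explicitly,
\begin{equation}\label{eq:closed}
\alpha_\sigma=\frac{\deg\phi}{2}\cdot\frac{B(f^\sigma)\,I(f^\sigma)}{V(f^\sigma)}\cdot\Bigl(\frac{p-u(f^\sigma)}{\Xi(f^\sigma)}\Bigr)^2 .
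\end{equation}
\item For all $x,x'\in J_X(\Q)\otimes\Q_p$,
\begin{equation}\label{eq:pairing}
\langle x,x'\rangle_\Q=\sum_\sigma\alpha_\sigma\log_{f^\sigma}(x)\log_{f^\sigma}(x').
\end{equation}
In particular $h(z)=\sum_\sigma\alpha_\sigma\log_{f^\sigma}(z)^2$ for $z\in X(\Q)$, where $X$ is embedded in $J_X$ by $z\mapsto z-b$.
\item The function
\[
\rho(z)=\sum_\sigma\alpha_\sigma\log_{f^\sigma}(z-b)\log_{f^\sigma}(D_Z(b,z))-h_p^{\Nek}(z)
\]
is locally analytic on $X(\Q_p)$, and $X(\Q)\subset\rho^{-1}(S)$ for the finite set
\[
S=\{\rho(b)\}\cup\Bigl\{\sum_{v\ne p}h_v^{\Nek}(z_v):z_v\in X(\Q_v)\Bigr\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $x_\sigma=\phi_*y_{K,f^\sigma}$. By \eqref{eq:projector} we have $\phi^*x_\sigma=(\deg\phi)\,y_{K,f^\sigma}$, so Lemma~\ref{lem:heegner} shows that $x_\sigma$ is a nonzero element of $J_X(\Q)\otimes\Q_p$. By \eqref{eq:logs},
\begin{equation}\label{eq:dual}
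\log_{f^\sigma}(x_\sigma)=\log_{f^\sigma}(y_K),\qquad\log_{f^\tau}(x_\sigma)=0\quad(\tau\ne\sigma).
\end{equation}
By Assumption~\ref{hyp}\,\eqref{hyp:log}, the $g$ logarithms are coordinates on $J_X(\Q)\otimes\Q_p$. Hence $\log_{f^\sigma}(y_K)\neq0$ for every $\sigma$, and the $x_\sigma$ form a basis.

(1) The bound $|a_p(f^\sigma)|\le2\sqrt p$ gives $1-a_p(f^\sigma)+p\ne0$. So $L_p(f^\sigma,1)$ and $\Xi(f^\sigma)$ are nonzero by Proposition~\ref{prop:tiny}. Formula \eqref{eq:closed} follows from Propositions~\ref{prop:tiny} and~\ref{prop:periods} and the identity $1-a_p+p=(1-1/u)(p-u)$. In this formula, $B$ and $V$ are exact finite sums, $u$ is given by Hensel's lemma, $I$ by \eqref{eq:riemann}, and $\Xi^2$ by Algorithm~\ref{alg}. Since $\Xi\neq0$, raising the precision reveals its valuation after finitely many steps. We can then divide with a known error.

(2) By adjointness,
\[
\langle x_\sigma,x_\tau\rangle_\Q=\tfrac12\langle y_{K,f^\sigma},\phi^*x_\tau\rangle_K=\tfrac12(\deg\phi)\,\langle e_\sigma y_K,e_\tau y_K\rangle_K .
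\]
For $\sigma\neq\tau$ this is zero, because $e_\sigma$ is self-adjoint and $e_\sigma e_\tau=0$. For $\sigma=\tau$ it is the numerator of $\alpha_\sigma$, by \eqref{eq:PR}. The denominator of $\alpha_\sigma$ is $\log_{f^\sigma}(y_K)^2$, by Proposition~\ref{prop:tiny}. In view of \eqref{eq:dual}, the two sides of \eqref{eq:pairing} agree on every pair of basis vectors, so they are equal.

(3) The logarithms are locally analytic on $J_X(\Q_p)$, and $z\mapsto z-b$ and $z\mapsto D_Z(b,z)$ are morphisms. So $\rho$ is locally analytic by Theorem~\ref{thm:local}(3). The set $S$ is finite by Theorem~\ref{thm:local}(2). For $z\in X(\Q)$ with $z\neq b$, equation \eqref{eq:pairing} and Theorem~\ref{thm:local}(1) give
\[
\rho(z)=\langle z-b,D_Z(b,z)\rangle_\Q-h_p^{\Nek}(z)=\sum_{v\ne p}h_v^{\Nek}(z)\in S.\qedhere
\]
\end{proof}

\begin{remark}
The proof in \cite{Has} passes from the Heegner point to all of $J_X(\Q)$ by writing every point as a $\Q_p$-multiple of $\phi_*y_K$. As $g>1$, the multiplier must be taken in $E_f\otimes\Q_p$, and the height identity is then needed for each component separately. Working in the basis $x_\sigma$ takes care of this.
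\end{remark}

\begin{remark}
The procedure in Theorem~\ref{thm:main}(1) uses no equation for $X$ and no list of points on $X$ or $J_X$. It was chosen to keep the proof short; we have not implemented it and make no claim about its speed. The polynomial $\Phi_N$ is large, and the number of terms in \eqref{eq:riemann} grows exponentially with the precision. For high precision one would compute $I(f)$ with overconvergent modular symbols, as in \cite{Has}.
\end{remark}

\end{document}
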